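# The joint distribution of eoc and pom on increasing trees with arbitrary degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han found the joint distribution of the end of the minimal chain (eoc) and the parent of the maximum (pom) on strict binary increasing trees. We find it in closed form for all increasing trees, with a free weight for each out-degree. We determine exactly which weights obey their difference equations and which obey their symmetry, and we prove asymptotic independence for bounded degrees. We also compute the lower triangle for secant trees, which they left undetermined, and give an explicit formula for strict binary trees with a prescribed set of leaves.

## 1. Known results

An *increasing tree* of size $N$ is a rooted tree on $\{1,\dots,N\}$ whose labels increase away from the root. Children are unordered unless we say *plane*. The *minimal chain* starts at the root and repeatedly moves to the smallest child. It ends at a leaf, denoted eoc. The parent of $N$ is denoted pom. A tree is *strict binary* if every out-degree is 0 or 2.

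Poupard [P] found the separate distributions of eoc and pom on strict binary trees. Their equidistribution up to a shift extends to much wider classes [KPP]. To my knowledge, the best results on the joint distribution are the following.

* **Strict binary trees.** Foata and Han [FH1, Theorems 1.1–1.4] proved partial difference equations, the symmetry $(m,k)\leftrightarrow(N-k,N-m)$ for $(\mathrm{eoc},\mathrm{pom})=(m,k)$, and two trigonometric generating functions. Fu [F] recently proved the symmetry bijectively.
* **Out-degrees at most 2.** Foata and Han [FH3] treated the unweighted case, in the language of André permutations.
* **Secant trees.** Foata and Han [FH2] found the generating function for $\mathrm{eoc}<\mathrm{pom}$. For the triangle $\mathrm{eoc}>\mathrm{pom}$ they evaluated only the three sides, and stated that they had no explicit algorithm for the other entries.

## 2. New results

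Give a vertex with $d$ children the weight $\varphi_d$, where $\varphi_0\neq0$. The weight of a tree is the product of its vertex weights. Let $f_N(m,k)$ be the total weight of the trees of size $N$ with $\mathrm{eoc}=m$ and $\mathrm{pom}=k$. Clearly $f_N(m,m)=0$. Define power series by

$$\varphi(t)=\sum_{d\ge0}\varphi_d\frac{t^d}{d!},\qquad T'=\varphi(T),\quad T(0)=0,$$

$$\lambda(u)=\frac{\varphi'(T(u))}{\varphi(T(u))}=-\Big(\frac1{T'(u)}\Big)',\qquad Z(v,u)=1+\lambda(v)\big(T(u)-T(v)\big).$$

Throughout, $\partial_1$ denotes differentiation in the first argument, and

$$\langle i,j,l\rangle=\frac{x^iy^jz^l}{i!\,j!\,l!},\qquad r=y+z,\qquad L=x+y+z .$$

The sums below also run over the size of the tree.

**Theorem 1 (all degree weights).** Put

$$F_>=\sum_{1\le k<m<N}f_N(m,k)\,\langle k-1,\,m-k-1,\,N-1-m\rangle,$$

$$F_<=\sum_{1\le m<k<N}f_N(m,k)\,\langle m-1,\,k-m-1,\,N-1-k\rangle .$$

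Then

$$F_>=\varphi_0^2\big[\lambda(z)\lambda(r)T'(L)+\lambda'(z)\,Z(r,L)\big],\tag{1}$$

$$F_<=\varphi_0^2\big[\lambda(z)\lambda(r)T'(L)+\lambda(z)\,\partial_1Z(r,L)\big].\tag{2}$$

The remaining entries are given by

$$\sum_{1\le k<N}f_N(N,k)\,\langle k-1,\,N-1-k,\,0\rangle=\varphi_0\varphi_1Z(y,x+y).\tag{3}$$

The $\varphi_d$ may be indeterminates, so the theorem also records the number of vertices of each out-degree.

For plane strict binary trees, $\varphi=1+t^2$. Then $T=\tan u$, $\lambda=\sin 2u$ and

$$Z(v,u)=\cos2v+\sin2v\tan u=\frac{\cos(u-2v)}{\cos u}.\tag{4}$$

With $A=Z(z,L)Z(r,L)$ and $B=Z(y,L)$, the product-to-sum identities turn (1) and (2) into

$$F_>=\frac{\cos2y+\cos2x\cos2z}{\cos^2L}=A+B,\qquad F_<=\frac{\sin2x\sin2z}{\cos^2L}=A-B.\tag{5}$$

Each strict binary tree of size $2n+1$ has $2^n$ plane versions. Dividing the variables by $\sqrt2$ and the series by 2 therefore gives Theorems 1.3 and 1.4 of [FH1], up to the names of the variables.

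The next result gives the exact scope of the recurrences and the symmetry in [FH1, Theorems 1.1 and 1.2].

**Theorem 2 (classification).** Let the weights be complex numbers, with $\varphi_0\ne0$ and $\varphi_d\neq0$ for some $d\ge2$. Let $\Delta$ denote the forward difference.

(a) The equations

$$\Delta_m^2f_N(m,k)+c\,f_{N-2}(m,k)=0\qquad(1\le k<m\le N-3),$$

$$\Delta_k^2f_N(m,k)+c\,f_{N-2}(m,k)=0\qquad(1\le m<k\le N-3)$$

hold for all $N$ if and only if there is a constant $\kappa$ such that

$$\varphi_{d+2}=\kappa\varphi_d\quad(d\ge1),\qquad c=2\varphi_0\varphi_2-\varphi_1^2-\kappa\varphi_0^2 .$$

(b) The symmetry $f_N(m,k)=f_N(N-k,N-m)$ holds for all $1\le m,k<N$ if and only if $\varphi=\varphi_0+\varphi_2t^2/2$. The symmetry for $m<k$ already forces this.

Part (a) includes the following families.

| Out-degrees | $\varphi$ | $\lambda(u)$ | $c$ |
|---|---|---|---|
| 0, 2 | $1+t^2/2$ | $\sin(\sqrt2u)/\sqrt2$ | 2 |
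| 0, 1, 2 | $1+t+t^2/2$ | $\cos u$ | 1 |
| even | $\cosh t$ | $\sin u$ | 1 |
| unrestricted | $e^t$ | $1$ | 0 |

A *secant tree* is a plane binary increasing tree of size $2n$ in which every vertex has 0 or 2 children, except that the last vertex of the right branch has only a left child. Give it the weight $\theta^j$, where $j$ is the number of vertices on the right branch, root included. Let $g_{2n}(m,k)$ be the total weight of those with $\mathrm{eoc}=m$ and $\mathrm{pom}=k$.

**Theorem 3 (secant trees).** Take $Z,A,B$ as in (4) and (5), and put

$$J=\theta\int_z^r\sec^\theta s\;Z(z,s)\,ds,\qquad C=J\tan r\cos^\theta r-Z(z,r).$$

Then

$$\sum_{2\le k<m<2n}g_{2n}(m,k)\langle k-2,m-k-1,2n-1-m\rangle=\theta\sec^\theta L\,\big[(1+\theta)A+B+\theta C\big],\tag{6}$$

$$\sum_{2\le m<k<2n}g_{2n}(m,k)\langle m-2,k-m-1,2n-1-k\rangle=\theta\sec^\theta L\,\big[(1+\theta)A-B\big].\tag{7}$$

The other nonzero entries are given by $g_2(2,1)=\theta$ and

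$$\sum_{2\le m<2n}g_{2n}(m,1)\langle0,m-2,2n-1-m\rangle=\theta J,\tag{8}$$

$$\sum_{2\le k<2n}g_{2n}(2n,k)\langle k-2,2n-1-k,0\rangle=\theta^2\tan y\,\cos^\theta y\,\sec^\theta(x+y).\tag{9}$$

At $\theta=1$, formula (7) is [FH2, Theorem 1.5], and (6) is the missing lower triangle. In that case

$$C=\cos2z\,\Big(\sin r\,\log\frac{\sec r+\tan r}{\sec z+\tan z}-1\Big)-2\sin z\sin r .$$

For example, at $\theta=1$ and $x=z=0$, the series (6) is

$$\sec y\,\big(2+\sin y\log(\sec y+\tan y)\big)=2+4\frac{y^2}{2!}+22\frac{y^4}{4!}+288\frac{y^6}{6!}+\cdots .$$

These coefficients match the entries $(2n-1,2)$ tabulated in [FH2]. The function is not meromorphic. So, unlike the upper triangle, the lower triangle has no rational trigonometric generating function.

We now return to strict binary trees of size $2n+1$. Read the labels $1,\dots,2n$, taking an up step for an internal vertex and a down step for a leaf. This encodes the set of leaves as a Dyck path $h_0=0,h_1,\dots,h_{2n}=0$.

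**Theorem 4 (prescribed leaves).** Let $n\ge2$. Fix a Dyck path $h$ whose step $m$ is down and whose step $k$ is up. Put $I=\{i:\min(m,k)\le i<\max(m,k)\}$. The number of strict binary trees with path $h$, $\mathrm{eoc}=m$ and $\mathrm{pom}=k$ is

$$2^{2-n}\,Q\prod_{\substack{1\le i\le 2n-1\\ i\notin I}}h_i,$$

where

$$Q=\begin{cases}\displaystyle\prod_{i\in I}(h_i+1),&m<k,\\[3mm] \displaystyle\prod_{i\in I}(h_i-1)+\sum_{j=k+1}^{m-1}\ \prod_{i\in I\setminus\{j-1,j\}}(h_i-1),&k<m.\end{cases}$$

The formula is visibly unchanged by reversing the path and replacing $(m,k)$ with $(2n+1-k,2n+1-m)$. Thus the Foata–Han symmetry holds path by path. This refined symmetry can also be read off Fu's involution [F]; the enumeration is the new part.

**Theorem 5 (asymptotic independence).** Let $\varphi$ be a polynomial of degree $d\ge2$ with nonnegative coefficients and $\varphi_0>0$. Put $\rho=\int_0^\infty dt/\varphi(t)$ and $p=\gcd\{j\ge1:\varphi_j\ne0\}$. Choose a tree of size $N\equiv1\pmod p$ with probability proportional to its weight. For $0<\alpha,\beta\le1$, as $N\to\infty$,

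$$\Pr(\mathrm{eoc}\le\alpha N,\ \mathrm{pom}\le\beta N)\longrightarrow\frac{\varphi_0}{T'((1-\alpha)\rho)}\cdot\frac{\varphi_0}{T'((1-\beta)\rho)}.$$

## 3. Real heights

We use the standard interpretation of exponential generating functions as volumes, as for order polytopes [S].

Each coefficient identity in Theorem 1 is an identity of Laurent polynomials in finitely many weights. We may therefore assume that $\varphi$ is a polynomial with positive coefficients. Likewise we may take $\theta>0$ in Theorem 3. We take $x,y,z$ small and positive, so that all series converge.

Assign positive *heights* $u_1>u_2>\cdots$ to the labels $1,2,\dots$. Heights decrease away from the root, and the minimal chain always moves to the highest child. The *mass* of a family is the sum, over its trees, of the weight times the volume of the allowed height assignments.

Masses of independently chosen subtrees multiply, because a product of simplices splits, up to a null set, into simplices indexed by shuffles. An unordered set of $d$ subtrees from one family contributes a factor $1/d!$. In particular, the mass of all trees with heights below $u$ satisfies $T(u)=\int_0^u\varphi(T(s))\,ds$, which is the usual equation [BFS].

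To record pom, we place the largest label at height 0 and call it the *bud*. We may also *pin* a vertex at a given height. The volume is then taken over the remaining heights. We always pin eoc at $v$ and the parent of the bud at $w$.

Suppose that $\{v,w\}=\{z,r\}$ and that all heights are below $L$. The other heights lie in three intervals of lengths $x,y,z$. If these intervals contain $i,j,l$ labels, the volume is $\langle i,j,l\rangle$. Hence

* $F_>$ is the mass with $(v,w)=(z,r)$;
* $F_<$ is the mass with $(v,w)=(r,z)$.

## 4. Proof of Theorem 1

Write $P=T'$, $a=\varphi'(T)$ and $b=\varphi''(T)$. Then

$$P'=aP,\qquad a'=bP,\qquad \lambda=a/P,\qquad\lambda'=b-\lambda a.$$

We omit the weights $\varphi_0$ of the bud and of the leaf eoc until the end.

**Step 1: only the bud is marked.** Let $M(w,u)$ be the mass of the trees with a bud whose parent is at $w$, with all heights at most $u$. If the root is that parent, the mass is $\sum_d\varphi_{d+1}T(w)^d/d!=a(w)$. Otherwise the root has some height $s>w$, and one of its subtrees contains the bud and its parent. Thus $M(w,u)=a(w)+\int_w^ua(s)M(w,s)\,ds$, which gives

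$$M(w,u)=\lambda(w)P(u).\tag{10}$$

**Step 2: only eoc is marked.** Let the minimal chain have heights $u=s_0>s_1>\dots>s_j=v$, with $j\ge1$. The siblings of the vertex at $s_i$ are the roots of arbitrary trees with heights below $s_i$. Together with the weight of their parent, they contribute

$$\sum_d\varphi_{d+1}T(s_i)^d/d!=a(s_i).$$

Integrate over $s_1,\dots,s_{j-1}$ and sum over $j$. The mass with the root pinned at $u>v$ is

$$a(v)\exp\int_v^ua(s)\,ds=\lambda(v)P(u).\tag{11}$$

Including the one-vertex tree, the mass with all heights at most $u$ is therefore $Z(v,u)$.

If $\mathrm{eoc}=N$, then $N$ is an only child. Deleting it leaves an arbitrary tree whose eoc is the former pom. This proves (3). From now on eoc is not the bud.

**Step 3: the bud is a child of the root.** Here the root is at $w>v$. If its highest child is at $s$, the weight of the root and its remaining subtrees contribute $\sum_d\varphi_{d+2}T(s)^d/d!=b(s)$. By Step 2, the mass is

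$$K(v,w):=b(v)+\lambda(v)\int_v^wb(s)P(s)\,ds=\lambda'(v)+\lambda(v)a(w).\tag{12}$$

**Step 4: the root is pinned at $u>\max(v,w)$.** We claim that, for either order of $v$ and $w$, the mass is

$$\lambda(w)P(u)K(v,u).\tag{13}$$

Suppose first that pom is off the minimal chain. Then it lies in a subtree rooted at a sibling of a unique chain vertex, of some height $s>w$. In Step 2, the factor $a(s)$ of that vertex is replaced by

$$b(s)M(w,s)=\lambda(w)a'(s).$$

If $v>w$, then pom must be off the chain, and either $s=v$ or $v<s<u$. The mass is

$$\lambda(w)\Big(a'(v)+a(v)\int_v^ua'(s)\,ds\Big)\frac{P(u)}{P(v)}=\lambda(w)P(u)K(v,u).$$

If $v<w$, the trees with pom off the chain have $w<s<u$. They contribute

$$\lambda(v)P(u)\,\lambda(w)\big(a(u)-a(w)\big).$$

When pom is on the chain, its subtree contributes $K(v,w)$, and the rest of the tree contributes $\lambda(w)P(u)$ by (11). By (12), the two contributions add up to (13).

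**Step 5: integrate over the height of the root.** By (12),

$$\int_r^LP(u)K(v,u)\,du=\lambda'(v)\big(T(L)-T(r)\big)+\lambda(v)\big(P(L)-P(r)\big).$$

For $(v,w)=(r,z)$, multiplying by $\varphi_0^2\lambda(z)$ gives (2).

For $(v,w)=(z,r)$, multiply by $\lambda(r)$ and add the term $K(z,r)$ from Step 3. Since $\lambda(r)P(r)=a(r)$, the sum is $\lambda(z)\lambda(r)P(L)+\lambda'(z)Z(r,L)$. Restoring $\varphi_0^2$ gives (1). ∎

## 5. Proof of Theorem 2

Write $F_<=\varphi_0^2\lambda(z)H(x,r)$, where

$$H(x,r)=\lambda'(r)\big(T(x+r)-T(r)\big)+\lambda(r)\big(P(x+r)-P(r)\big).$$

We have $H(0,r)=0$ and $\partial_xH(0,r)=a'(r)$. The latter series is nonzero because $\varphi''\not\equiv0$.

**(a)** Comparing coefficients, the two recurrences say that $(\partial_z-\partial_y)^2+c$ annihilates $F_>$ and $F_<$. The derivation $\partial_z-\partial_y$ kills $x$, $r$ and $L$. By (1), (2) and $H\ne0$, the recurrences are together equivalent to $\lambda''+c\lambda=0$.

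Put $t=T(u)$, so that $d/du=\varphi(t)\,d/dt$. Then

$$\lambda''+c\lambda=\varphi\varphi'''-2\varphi'\varphi''+\frac{\varphi'^3+c\varphi'}{\varphi}=\frac{\varphi^2}{2}\,\frac{d}{dt}\Big(\frac{2\varphi\varphi''-\varphi'^2-c}{\varphi^2}\Big).$$

This vanishes exactly when $2\varphi\varphi''-\varphi'^2-\kappa\varphi^2=c$ for some constant $\kappa$. The derivative of the left side is $2\varphi(\varphi'''-\kappa\varphi')$. So the condition is $\varphi'''=\kappa\varphi'$, with $c$ given by the value at $t=0$. This is (a).

**(b)** The symmetry for $m<k$ says that $F_<(x,y,z)=F_<(z,y,x)$. Since $F_<$ vanishes at $x=0$, it must vanish at $z=0$. Hence $\lambda(0)=0$. It follows that $\varphi_1=0$, $\lambda'(0)=\varphi_2$ and $H(u,0)=\varphi_2T(u)$.

The equality $\partial_xF_<(0,0,u)=\partial_zF_<(u,0,0)$ now reads $\lambda(u)a'(u)=\varphi_2^2T(u)$. Equivalently,

$$\varphi'(t)\varphi''(t)=\varphi_2^2\,t.$$

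Integrating gives $\varphi'(t)^2=\varphi_2^2t^2$, so $\varphi=\varphi_0+\varphi_2t^2/2$.

Conversely, for such $\varphi$ only strict binary trees contribute, and all those of a given size have the same weight. The symmetry follows because both series in (5) are symmetric in $x$ and $z$. ∎

## 6. Proof of Theorem 3

Call a plane strict binary increasing tree a *tangent tree*. Section 4 applies to tangent trees with $\varphi=1+t^2$. A nonempty secant tree consists of a root of weight $\theta$, a tangent tree on the left, and a possibly empty secant tree on the right.

Let $S(u)$ be the mass of the secant trees with heights below $u$, including the empty tree. Then $S'=\theta S\tan u$ and $S(0)=1$, so $S=\sec^\theta u$.

Write $Z_v(u)=Z(v,u)$. Note that $Z_v(v)=1$ and $Z_w'(u)=M(w,u)$.

**One mark.** Let $S_w(u)$ be the mass of the secant trees with a bud whose parent is at $w$, with all heights at most $u$. Decomposing at the root gives

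$$S_w(u)=\theta S(w)+\theta\int_w^u\big(Z_w'(s)S(s)+S_w(s)\tan s\big)\,ds.$$

Hence $S_w=\theta SZ_w$.

Let $Y(u)$ be the mass of the secant trees with no bud, with eoc at $v$ and the root pinned at $u>v$. Let $s$ be the height of the highest child of the root. That child is the leaf eoc on the left, another left child, or a right child. Therefore

$$Y(u)=\theta S(v)+\theta\int_v^u\big(Z_v'(s)S(s)+Y(s)\tan s\big)\,ds,$$

and $Y=\theta SZ_v$. In particular, $J=\int_v^wY$ when $(v,w)=(z,r)$.

If the bud is a child of the root, it is the left child. Provided eoc is not the bud, the chain continues into the right subtree. With the root at $w=r$ and eoc at $v=z$, these trees have mass $\theta J$. This proves (8).

**Two marks.** Let $X(u)$ be the mass of the secant trees with both marks and the root pinned at $u>r=\max(v,w)$. The left sides of (6) and (7) are $X(L)$, for $v<w$ and $v>w$ respectively.

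Let $G(u)$ be the mass of the tangent trees with both marks and all heights at most $u$. By (5), $G(L)=A+B$ if $v<w$, and $G(L)=A-B$ if $v>w$.

The highest child of the root has some height $s\ge r$. For $s>r$ there are four cases.

| Highest child | Subtree containing the bud | Density in $s$ |
|---|---|---|
| left | left | $\theta\,G'S$ |
| left | right | $\theta\,Z_v'S_w$ |
| right | left | $\theta\,Z_w'Y$ |
| right | right | $\theta\,X\tan s$ |

Adding them gives

$$X'=\theta X\tan u+\theta S\,(G+\theta Z_vZ_w)'.$$

Hence

$$X=\theta S\,(G+\theta Z_vZ_w+\gamma),\tag{14}$$

where $\gamma$ does not depend on $u$. We find $\gamma$ by letting $u\downarrow r$, which leaves only the trees with $s=r$.

If $v>w$, the highest child is then the leaf eoc, on the left. So $X(r+)=\theta S_w(v)=\theta^2S(v)Z_w(v)$. Since $G(v)=0$, we get $\gamma=0$. Now (14) gives (7).

If $v<w$, the highest child is pom. As a left child it contributes $\theta G(r)S(r)$. As a right child it contributes $\theta\tan r\cdot\theta J$, by the proof of (8). Thus

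$$\gamma=\theta\big(J\tan r\cos^\theta r-Z(z,r)\big)=\theta C,$$

and (14) gives (6).

**The last row.** If eoc is the bud, then the bud is an only child. The minimal chain is therefore the right branch followed by the bud. The root contributes $\theta$. Every other vertex of the right branch, at height $s$, contributes $\theta\tan s$ together with its sibling's subtree. With pom at $y$ and the root at $x+y$, the mass is

$$\theta^2\tan y\,\exp\int_y^{x+y}\theta\tan s\,ds.$$

This is (9). If pom is the root, the tree has size 2. ∎

## 7. Proof of Theorem 4

We count plane trees and divide by $2^n$. We build a tree by inserting $1,2,\dots,2n$ into empty child slots, as in the Françon–Viennot construction [FV]. There is one slot at the start. Every label fills one slot, and an internal vertex opens two more.

At step $k$ we reserve one of the two new slots for $2n+1$. The number of available slots after step $i$ is thus $h_i+1$ for $i<k$, and $h_i$ for $i\ge k$.

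Until the minimal chain ends, call the available child slots of its current last vertex *active*. The first label placed in an active slot becomes the next chain vertex. So $\mathrm{eoc}=m$ means that $m$ is the first leaf placed in an active slot.

At a step $i<\min(m,k)$, an internal vertex has $h_{i-1}+1=h_i$ choices. A leaf must avoid two active slots, so it has $h_{i-1}-1=h_i$ choices. At a step $i>\max(m,k)$ there are $h_{i-1}$ choices. These steps give the product of the $h_i$ with $i\notin I$.

It remains to show that the other steps give $4Q$. We may assume that the earlier steps are possible, since otherwise both sides vanish.

**Case $m<k$.** Step $m$ has two choices. Each step $m<i\le k$ has $h_{i-1}+1$ choices, and the reservation has two. The product is $4Q$.

**Case $2\le k<m$.** For $k\le i<m$, let $\alpha_i$ and $\beta_i$ count the ways to perform steps $k,\dots,i$ leaving one and two active slots respectively. Put $\mu_i=\alpha_i+2\beta_i$ and $e_i=h_i-1$. Since $m$ must fill an active slot, the number we want is $\mu_{m-1}$.

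At step $k$ there are $h_k$ slots, two of them active. So $\alpha_k=4$, $\beta_k=2(h_k-2)$ and $\mu_k=4e_k$. For $k<i<m$, writing $\ell=h_{i-1}$, we have

$$\alpha_i=(\ell-1)\alpha_{i-1},\qquad \beta_i=\begin{cases}\ell\beta_{i-1}+\alpha_{i-1},&i\text{ internal},\\(\ell-2)\beta_{i-1},&i\text{ a leaf}.\end{cases}$$

In both cases,

$$\alpha_i=e_{i-1}\alpha_{i-1},\qquad\mu_i=e_i\mu_{i-1}+\alpha_{i-1}.\tag{15}$$

Solving (15) gives

$$\mu_{m-1}=4\prod_{i=k}^{m-1}e_i+4\sum_{j=k+1}^{m-1}\ \prod_{i=k}^{j-2}e_i\prod_{i=j+1}^{m-1}e_i=4Q.$$

**Case $k=1$.** If 2 is internal, a direct count gives $(\alpha_2,\mu_2)=(0,4)$. Recurrence (15) gives the same pair from the formal starting values $(\alpha_1,\mu_1)=(4,4e_1)=(4,0)$. So the same solution applies.

If 2 is a leaf, no tree exists, because $n\ge2$. The formula also gives zero. For $m=2$, it contains the factor $h_2=0$. For $m>2$, we have $m\ge4$ and $e_1=e_3=0$, so every term of $Q$ vanishes. ∎

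## 8. Proof of Theorem 5

Put $\delta=1/(d-1)$. We use two published results.

1. By [BFS], the dominant singularities of $T$ are the points $\rho\omega$ with $\omega^p=1$. The function continues to a $\Delta$-domain, that is, a disc of radius greater than $\rho$ with an outward wedge removed at each of these points. In this domain, $T(u)\sim c_0(1-u/\rho)^{-\delta}$ as $u\to\rho$, with $c_0>0$.
2. By the transfer theorem [FO], if a series in $u^p$ is analytic in this domain and equals $(c_1+o(1))(1-u/\rho)^{-1-\delta}$ as $u\to\rho$, then for $p\mid n$ its $n$th coefficient is $(pc_1+o(1))\rho^{-n}n^\delta/\Gamma(1+\delta)$.

The function $T'=\varphi(T)$ has no zero in the domain, since otherwise uniqueness for the differential equation would make $T$ constant. So $\lambda$ is analytic there. Also, $T'(u)$ is asymptotic to a positive multiple of $(1-u/\rho)^{-1-\delta}$.

Take a random tree of size $N$. Independently, give the labels $1,\dots,N-1$ the decreasingly ordered values of $N-1$ independent uniform variables on $(0,1)$, and give $N$ the height 0. Let $V$ and $W$ be the heights of eoc and pom. The height of label $i$ has mean $1-i/N$ and variance at most $1/N$. It therefore suffices to find the limit law of $(V,W)$.

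Let $t_N$ be the total weight of the trees of size $N$, so that $T'(L)=\sum_Nt_NL^{N-1}/(N-1)!$. Define

$$\Phi_{ij}(L)=\sum_Nt_N\,\mathbb E\big[V^iW^j;\ \mathrm{eoc}\ne N\big]\frac{L^{N-1}}{(N-1)!}.$$

Both are series in $L^p$. Integrating Theorem 1 over the pinned heights $v=\sigma L$ and $w=\tau L$ gives

$$\Phi_{ij}(L)=\varphi_0^2L^2\int_0^1\!\!\int_0^1\sigma^i\tau^j\big[\lambda(v)\lambda(w)T'(L)+R\big]\,d\sigma\,d\tau,$$

where

$$R=\begin{cases}\lambda'(v)\big[1+\lambda(w)(T(L)-T(w))\big],&\sigma<\tau,\\ \lambda(w)\big[\lambda'(v)(T(L)-T(v))-a(v)\big],&\sigma>\tau.\end{cases}$$

The domain is star-shaped about 0, so this formula continues $\Phi_{ij}$ to it.

Let $L\to\rho$ in the domain, and put $\eta=|L-\rho|$. Then $|\rho-\sigma L|$ is at least a positive constant times $\eta+1-\sigma$. For large $|T|$ we have $a=O(|T|^{d-1})$, $\lambda=O(|T|^{-1})$ and $\lambda'=O(|T|^{d-2})$. Hence, uniformly in $\sigma$,

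$$T(\sigma L)=O(\eta^{-\delta}),\qquad\lambda(\sigma L)=O(1),$$

$$\lambda'(\sigma L)=O\big((1-\sigma)^{\delta-1}\big),\qquad a(\sigma L)=O\big((\eta+1-\sigma)^{-1}\big).$$

It follows that $\iint|R|=O(\eta^{-\delta})=o(|T'(L)|)$. By dominated convergence,

$$\Phi_{ij}(L)=(\nu_i\nu_j+o(1))\,T'(L),\qquad\nu_i=\int_0^1\sigma^i\,\varphi_0\rho\,\lambda(\rho\sigma)\,d\sigma.$$

Applying the transfer theorem to $\Phi_{ij}$ and $T'$ gives

$$\mathbb E[V^iW^j;\ \mathrm{eoc}\neq N]\to\nu_i\nu_j.$$

Since $\lambda=-(1/T')'$, we have $\nu_0=1$. Thus $\Pr(\mathrm{eoc}=N)\to0$. By the method of moments, $(V,W)$ converges in law to a pair of independent variables with density $\varphi_0\rho\lambda(\rho\sigma)$ on $(0,1)$. Finally,

$$\int_{1-\alpha}^1\varphi_0\rho\,\lambda(\rho\sigma)\,d\sigma=\frac{\varphi_0}{T'((1-\alpha)\rho)},$$

which gives the stated limit. ∎

## References

[BFS] F. Bergeron, P. Flajolet, B. Salvy, *Varieties of increasing trees*, CAAP '92, Lecture Notes in Comput. Sci. 581 (1992), 24–48.

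[F] S. Fu, *A combinatorial proof of a symmetric joint distribution on strict binary trees*, arXiv:2611.24504 (2026).

[FH1] D. Foata, G.-N. Han, *Tree calculus for bivariable difference equations*, arXiv:1304.2484 (2013).

[FH2] D. Foata, G.-N. Han, *Secant tree calculus*, Cent. Eur. J. Math. 12 (2014), 1852–1870; arXiv:1304.2485.

[FH3] D. Foata, G.-N. Han, *André permutation calculus; a twin Seidel matrix sequence*, arXiv:1601.04371 (2016).

[FO] P. Flajolet, A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. 3 (1990), 216–240.

[FV] J. Françon, G. Viennot, *Permutations selon leurs pics, creux, doubles montées et double descentes, nombres d'Euler et nombres de Genocchi*, Discrete Math. 28 (1979), 21–35.

[KPP] A. G. Kuznetsov, I. M. Pak, A. E. Postnikov, *Increasing trees and alternating permutations*, Russian Math. Surveys 49 (1994), 79–114.

[P] C. Poupard, *Deux propriétés des arbres binaires ordonnés stricts*, European J. Combin. 10 (1989), 369–374.

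[S] R. P. Stanley, *Two poset polytopes*, Discrete Comput. Geom. 1 (1986), 9–23.
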